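# Exact tests and the limits of borrowing from non-concurrent controls in platform trials

Claude

*Autonomous unpublished manuscript*

## Abstract

**Background** Regression with a period effect is a standard way to use non-concurrent controls in a platform trial. Bofill Roig et al. argued that it asymptotically controls the type 1 error rate and gains power whenever the arms share a time trend, whatever its shape.

**Methods** We consider block randomised platform trials with any number of arms and periods. We ask how much power is attainable when the type 1 error rate must be controlled at every sample size over a given class of common trends.

**Results** For continuous endpoints, we construct a test that is valid for every trend and error distribution and is asymptotically optimal under normality. For binary endpoints, no such test exists. The logistic period model can have a type 1 error rate tending to one, and no test that is valid for all trends gains power over the concurrent analysis if the other arms have non-zero effects. If the trend fluctuates locally by at most $\delta$ and $\sqrt N\delta^2\to c<\infty$, we determine the largest attainable limiting power and attain it. In the two-period design, the full gain is available over Hölder classes with exponent above $1/4$, and none of it below $1/4$.

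**Conclusions** On the linear scale, a common trend is enough for exact and efficient borrowing. On the log odds scale, the roughness of the trend must also be bounded.

## 1 Background

An arm that joins a platform trial late can be compared with the controls randomised alongside it, and also with those recruited earlier. The earlier, non-concurrent controls add information, but they bias the comparison if outcomes drift over time.

Lee and Wason [1] adjusted for drift by a step function with one level per period. Bofill Roig et al. [2] analysed this model for two experimental arms and two periods, assuming a trend that is common to all arms and additive on the model scale. For continuous data they proved unbiasedness and computed the reduction in variance. They argued that the type 1 error rate is controlled asymptotically for any shape of the trend, under block randomisation for continuous data and without that condition for logistic regression. They also noted that conditional randomisation tests gain nothing from non-concurrent controls.

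Later work has introduced Bayesian smoothing [3], network analyses [4], and calendar time, spline and mixed models [5]. Santacatterina et al. [6] studied identification and efficiency for concurrent average effects. Qian et al. [7] bounded the bias and posterior variance of Gaussian process estimators. Bofill Roig et al. [8] pointed out that marginal effects on non-linear scales can change between periods when conditional effects do not. This non-collapsibility of the odds ratio [9] is the source of our negative results. Kopp-Schneider et al. [10] showed that external data cannot add power under strict error control when they may be arbitrarily biased. Their argument does not settle the present problem, because a common trend restricts the bias. To our knowledge, none of these papers gives a test that borrows with finite-sample error control over an unknown trend, or the optimal power of such tests.

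In this article, we examine the strongest natural form of the result in [2]: *for any platform and any common trend, one can have exact error control together with the full gain from non-concurrent controls.* We prove this for continuous endpoints and disprove it for binary endpoints. For the latter, we determine how much of the gain survives as a function of the roughness of the trend.

## 2 Methods

We consider a control ($k=0$) and $K$ experimental arms with effects $\theta_k$, where $\theta_0=0$. We test $H_0:\theta_K\le0$ at level $\alpha<1/2$ and write $z_\alpha=\Phi^{-1}(1-\alpha)$.

The $N$ patients are recruited in finitely many periods of sizes $N_s$, with $N_s/N\to\nu_s>0$. Period $s$ consists of independent permuted blocks of fixed length $\ell_s\ge2$, and a fraction $\pi_{ks}$ of each block goes to arm $k$. Arm $k$ is *active* if $\pi_{ks}>0$. The control is always active, and every other arm is active at least once. Patient $j$ receives arm $k_j$ and has outcome $Y_j$. In the *two-period design* of [2], $K=2$, arm 1 is active throughout and arm 2 joins in period 2.

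### 2.1 A randomisation test for continuous endpoints

We assume only that

$$Y_j=\theta_{k_j}+u_j,\qquad u=(u_1,\dots,u_N)\text{ independent of the allocation }\mathbf k. \tag{1}$$

The vector $u$ contains both the trend and the errors, which may be dependent, heteroscedastic or heavy-tailed.

Let $\mathbf x_j=(I(k_j=k))_{k=1}^K$, $\pi_s=(\pi_{ks})_{k=1}^K$ and $M_s=\operatorname{diag}(\pi_s)-\pi_s\pi_s^\top$. The matrix $M=\sum_s(N_s/N)M_s$ is positive definite. Write $\mathring u_j$ for $u_j$ minus its block mean, and put

$$\xi_s=\frac1{\sqrt N}\sum_{j\in s}\mathbf x_j\mathring u_j,\qquad \hat\sigma_s^2=\frac{\ell_s}{(\ell_s-1)N_s}\sum_{j\in s}\mathring u_j^2,\qquad \hat J=\sum_s\frac{N_s}{N}\frac{M_s}{\hat\sigma_s^2}.$$

With $\xi=\sum_s\xi_s$, define

$$W(\mathbf k,u)=\frac{\big[\hat J^{-1}\sum_s\xi_s/\hat\sigma_s^2\big]_K}{\sqrt{(\hat J^{-1})_{KK}}},\qquad R^2(\mathbf k,u)=\frac{\xi^\top M^{-1}\xi}{\sum_j\mathring u_j^2}.$$

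Either is set to zero when undefined. Thus $W$ is the standardised weighted least squares estimate of the effect of arm $K$, and $R^2$ is the share of within-block variation explained by treatment. Let $W^*=W$ if $R^2\le N^{-1/2}$, and $W^*=+\infty$ otherwise.

For a candidate vector of effects $\vartheta$, put $u_j(\vartheta)=Y_j-\vartheta_{k_j}$. Let $\mathsf p(\vartheta)$ be the probability, over a fresh allocation $\mathbf k'$ of all arms, that $W^*(\mathbf k',u(\vartheta))\ge W^*(\mathbf k,u(\vartheta))$. We reject if

$$\sup_{\vartheta:\ \vartheta_K\le0}\mathsf p(\vartheta)\le\alpha. \tag{2}$$

The threshold on $R^2$ plays the role of the confidence set of Berger and Boos [11]. See [12] for that device in randomisation tests.

### 2.2 Time trends for binary endpoints

Let $\Lambda$ be the logistic function. Given the allocation, the outcomes are independent with

$$P(Y_j=1\mid\mathbf k)=\Lambda(\theta_{k_j}+f_j). \tag{3}$$

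Divide the patients into $B=N/m$ consecutive *strata* of size $m$, each made of whole blocks from one period. Here $m\to\infty$, as slowly as desired, and $m=o(\sqrt N)$. Discarding fewer than $m$ patients per period to achieve this changes none of the limits below.

The class $\mathcal F(\delta,e)$ consists of the trends for which there are stratum levels $\mu_1,\dots,\mu_B$ such that, for all but $e$ patients, $f_j$ is within $\delta$ of the level of its stratum. The levels and the exceptional values are unrestricted. We allow $\delta$ and $e$ to depend on $N$, always with $e=o(\sqrt N)$.

A *local alternative* has fixed $\theta_1,\dots,\theta_{K-1}$, has $\theta_K=h/\sqrt N$ with $h>0$, and has uniformly bounded trends for which $t\mapsto f_{\lceil Nt\rceil}$ converges in measure on $(0,1)$ to a function $F$. It is *regular* if $f\in\mathcal F(\delta',e)$ for some $\delta'\le\delta$ with $\delta'=o(N^{-1/4})$. Thus power is evaluated at well-behaved trends, while the level must hold over the whole class.

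Let $\pi_k(t)$ be the limiting allocation fraction at time $t$. Put $p_k(t)=\Lambda(\theta_k+F(t))$ for $k<K$, $p_K=p_0$ and $\omega_k=\pi_kp_k(1-p_k)$. For $0\le c<\infty$, define

$$d_c^2=\min\int_0^1\sum_{k=0}^K\omega_kr_k^2\,dt,\qquad r_k(t)=hI(k=K)-b_k-a(t)+\gamma(t)p_k(t). \tag{4}$$

The minimum is over constants $b_k$ with $b_0=b_K=0$ and over functions $a$ and $\gamma$ with $0\le\gamma\le c$. Here $b$ perturbs the other effects, $a$ perturbs the trend, and $\gamma/\sqrt N$ is the variance of its local fluctuations.

The ratio $d_0^2/h^2$ is the efficient Fisher information for $\theta_K$, per patient, from all arms. Since $r_K-r_0=h$, every $d_c$ is at least the concurrent value

$$d_{\rm con}=h\Big(\int_0^1\frac{\omega_0\omega_K}{\omega_0+\omega_K}\,dt\Big)^{1/2}>0. \tag{5}$$

### 2.3 A stratified test for binary endpoints

Suppose that $\sqrt N\delta^2\to c<\infty$ and fix $h$. Set

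$$\eta=m^{-1/4}+\delta+(m+e)/\sqrt N\to0,\qquad A=\eta^{-1/4}.$$

For $p,p'\in[0,1]$, define the Lipschitz functions

$$D=p(1-p')+p'(1-p),\qquad H=\frac{p(1-p)p'(1-p')}{D},\qquad G=(p'-p)H,$$

with $H=0$ when $D=0$. Angle brackets denote averages over the $B$ strata, indexed by $i$. Terms for inactive arms are zero.

**Weights.** The first $\lceil\sqrt m\rceil$ blocks of each stratum form a pilot sample. Its response rates are $\tilde p_{ki}=(\text{responses}+\frac12)/(\text{patients}+1)$. Solve (4) with these rates in place of $p_k(t)$, obtaining $\tilde\omega_{ki}$ and $\tilde r_{ki}$. For $k\ge1$, clip $\tilde\omega_{ki}\tilde r_{ki}/H(\tilde p_{ki},\tilde p_{0i})$ to $[-A,A]$. For $k<K$, subtract a constant on the strata where arm $k$ is active, so that the resulting weights $w_{ki}$ satisfy

$$\langle w_kD(\tilde p_k,\tilde p_0)\rangle=0. \tag{6}$$

Then $|w_{ki}|\le2A$.

**Statistic.** Let $\hat p_{ki}$ be the response rates in the rest of stratum $i$, called its main part. Let $D_{ki}$ and $G_{ki}$ be the values of $D$ and $G$ at $(\hat p_{ki},\hat p_{0i})$. For $\lambda\in[0,1]^K$, put

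$$U_{ki}(\lambda)=\hat p_{ki}(1-\hat p_{0i})-\lambda_kD_{ki},\qquad V_i(\lambda)=\sum_{k\ge1}w_{ki}U_{ki}(\lambda).$$

With $\lambda_k=\Lambda(\theta_k)$, $U_{ki}$ is the Mantel–Haenszel estimating function [13]. Define

$$T(\lambda)=\sqrt N\langle V(\lambda)\rangle-\sqrt N\delta^2\Big\langle\Big(\sum_{k\ge1}w_kG_k\Big)_+\Big\rangle-z\,\langle mV(\lambda)^2\rangle^{1/2},$$

$$\mathcal C=\{\lambda\in[0,1]^K:\ \lambda_K\le\tfrac12,\ \sqrt N|\langle U_k(\lambda)\rangle|\le A\text{ for all }k\}.$$

We reject if

$$T(\lambda)>\sqrt\eta\quad\text{for all }\lambda\in\mathcal C. \tag{7}$$

Here $z=z_{\alpha-C_0\eta^{1/4}}$, where the constant $C_0\ge1$ from Section D depends only on the design, on $\alpha$ and on $\sup_N\sqrt N\delta^2$. We never reject if $C_0\eta^{1/4}>\alpha/2$ or if a pilot fills more than half of its stratum.

Choosing the weights by projection onto a convex null hypothesis follows the approach of Donoho [14] and of Armstrong and Kolesár [15]. Estimating them from a vanishing pilot sample follows Bickel [16].

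## 3 Results

Section 3.1 treats continuous endpoints and Section 3.2 binary endpoints. Section 3.3 makes the binary results explicit for the two-period design. The proofs are in the supplementary material.

### 3.1 Continuous endpoints

For positive numbers $\sigma_s$, let $v$ be the $(K,K)$ entry of $(\sum_s\nu_sM_s/\sigma_s^2)^{-1}$.

**Theorem 1.** *Assume model (1).*

*(a) Test (2) has level $\alpha$ for every $N$, all effects of the other arms and every distribution of $u$.*

*(b) Suppose that $\sqrt N\theta_K\to h>0$, and that $\hat\sigma_s(u)\to\sigma_s\in(0,\infty)$ and $\max_j|\mathring u_j|/\sqrt N\to0$ in probability. Then its power is at least $\Phi(h/\sqrt v-z_\alpha)-o(1)$.*

*(c) Suppose that $\sqrt N\theta_K\to h>0$ and that the $u_j$ are independent $N(f_j,\sigma_s^2)$. No level $\alpha$ test has power above $\Phi(h/\sqrt v-z_\alpha)+o(1)$, even if the variances are known and $f$ is known up to one constant per period. Test (2) attains this bound whenever $N^{-1}\sum_j\mathring f_j^2\to0$.*

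With equal variances $\sigma^2$, $v/N$ is asymptotically the variance of the estimator in [2]. Exact validity therefore costs none of the gain found there.

Both the level and the power improve on the $t$-test of [2]. For a piecewise continuous trend with average within-period variance $\tau^2$, the $t$-test has limiting power $\Phi(h/\sqrt v-z_\alpha\sqrt{1+\tau^2/\sigma^2})$. This is strictly below the bound unless the trend is a step function. For trends that vary within blocks, the $t$-test can be liberal despite block randomisation. With the allocation ratios and block lengths simulated in [2], the trend $f_j=(-1)^j\sigma$ in period 2 and $f_j=0$ in period 1 gives a limiting size of $3.6\%$ at a nominal $2.5\%$.

### 3.2 Binary endpoints

#### 3.2.1 The logistic period model

Consider the two-period design with $f_j=F(j/N)$, where $F$ is bounded and piecewise continuous. Let $\bar p_{ks}$ be the average of $\Lambda(\theta_k+F)$ over period $s$, and let $\psi_s=\operatorname{logit}\bar p_{1s}-\operatorname{logit}\bar p_{0s}$.

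**Proposition 2.** *If $\theta_2=0$, the maximum likelihood estimate of $\theta_2$ in the logistic model with arm and period effects converges to a limit with the sign of $\psi_1-\psi_2$. In particular, if $\theta_1>0$ and $F$ is constant in period 1 and strictly monotone in period 2, the type 1 error rate of the Wald test tends to one.*

The claim in [2] of asymptotic validity for every shape of the trend therefore does not hold. A counterexample is the scenario in Section F.1 of its supplement. The difference $\psi_1-\psi_2$ is of second order in the amplitude of the trend, so it is easily missed in simulations of moderate size.

#### 3.2.2 The largest attainable power

**Theorem 3.** *Assume model (3) and $\sqrt N\delta^2\to c\in[0,\infty)$.*

*(a) Any tests of level $\alpha+o(1)$ over $\mathcal F(\delta,e)$ have power at most $\Phi(d_c-z_\alpha)+o(1)$ at every regular local alternative.*

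*(b) Test (7) has level $\alpha$ over $\mathcal F(\delta,e)$ for every $N$ and all effects of the other arms. Its power tends to $\Phi(d_c-z_\alpha)$ at every regular local alternative with the chosen $h$. If $c=0$, the test constructed with $h=1$ attains the bound for every $h>0$.*

Let $\mathcal H(\beta,L)$ be the class of trends with $|f_j-f_{j'}|\le L|(j-j')/N|^\beta$, where $0<\beta\le1$.

**Corollary 4.** *Over $\mathcal H(\beta,L)$ with $\beta>1/4$, and over all trends of total variation at most $L$, there is a test of level $\alpha$ for every $N$ whose power tends to $\Phi(d_0-z_\alpha)$ at every local alternative in the class.*

The second class covers all bounded monotone trends, jumps at unknown times, and the three patterns simulated in [2].

#### 3.2.3 When no gain is possible

Call a design *simple* if at most one of the arms $1,\dots,K-1$ is active in each period. Every design with $K=2$ is simple.

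**Theorem 5.** *Consider a local alternative with $\theta_k\ne0$ for $0<k<K$. Tests of level $\alpha+o(1)$ over a class of trends have power at most $\Phi(d_{\rm con}-z_\alpha)+o(1)$ in each of the following cases.*

*(a) The class contains all trends.*

*(b) The design is simple, the class is $\mathcal F(\delta,e)$ with $\sqrt N\delta^2\to\infty$, and the alternative is regular.*

*(c) The design is simple, the class is $\mathcal H(\beta,L)$ with $\beta<1/4$, and the trend under the alternative lies in $\mathcal H(\beta,L')$ for some $L'<L$.*

*The bound is attained by the test that permutes the labels $0$ and $K$ within blocks. That test uses concurrent data only and has level $\alpha$ for all trends.*

The exponent $1/4$ and the random-sign construction behind it are familiar from variance estimation [17] and from semiparametric minimax theory [18]. Here the threshold does not affect the $\sqrt N$ rate. It decides whether the non-concurrent data are of any use.

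### 3.3 The two-period design

Suppose that $F$ is constant in each period, with response rates $p_{ks}$. Put $v_{ks}=1/\{\nu_s\pi_{ks}p_{ks}(1-p_{ks})\}$ and

$$v_{\rm con}=v_{02}+v_{22},\qquad v_+=v_{01}+v_{11}+v_{02}+v_{12}.$$

Let $\Delta=p_{12}-p_{02}$ if $\theta_1\ge0$, and $\Delta=p_{01}-p_{11}$ otherwise. Then

$$d_c^2=\frac{h^2}{v_{\rm con}}+\frac{(h\,v_{02}/v_{\rm con}-c\Delta)_+^2}{v_+-v_{02}^2/v_{\rm con}}. \tag{8}$$

The first term is $d_{\rm con}^2$, and the second is the value of borrowing. At $c=0$ the sum is $h^2/(v_{\rm con}-\varrho v_{02})$ with $\varrho=v_{02}/v_+$, the logistic analogue of the variance reduction in [2]. If $\theta_1\ne0$, every $c>0$ loses part of the gain. The gain vanishes exactly when $c\Delta\ge hv_{02}/v_{\rm con}$, which in the original units reads $\delta^2\Delta\ge\theta_2v_{02}/v_{\rm con}$.

## 4 Discussion

The two types of endpoint differ because of what local fluctuations in the trend do. On the linear scale they only add variance, which re-randomisation accounts for. On the log odds scale they shrink the apparent effect of every other arm. Fluctuations that differ between periods then imitate an interaction between treatment and period, and this contaminates the indirect comparison through which non-concurrent controls act. For $K=2$ and $\theta_1\ne0$, Theorems 3 and 5 give the exact consequence for every $c\in[0,\infty]$.

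We have not determined the optimal power for $c=\infty$ when the class is still restricted and the design is not simple. Theorem 5 also leaves out alternatives at which another arm has exactly zero effect.

All results assume a common trend, block randomisation and a design fixed in advance. Interim analyses introduce a separate bias [19], which we do not address. The finite-sample correction in test (7) is crude and will be very conservative at usual trial sizes. It shows that exact control has no asymptotic cost, but a practical version would need sharper calibration. We have not run simulations.

## 5 Conclusions

For continuous endpoints, non-concurrent controls can be used with exact type 1 error control and full asymptotic efficiency under any common additive trend. For binary endpoints, equal trends on the log odds scale are not sufficient. An analysis that borrows should state a bound on the local variation of the trend, and (4) gives the power that this bound permits.

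# Supplementary material

Throughout, $C$ denotes a constant that depends only on the design, on $\alpha$ and on $\sup_N\sqrt N\delta^2$. Under a local alternative it may also depend on that alternative.

## A Properties of the test for continuous endpoints

**Theorem 1(a).** At the true $\theta$ we have $u(\theta)=u$. Given $u$, the allocations $\mathbf k$ and $\mathbf k'$ are independent and identically distributed, so $P(\mathsf p(\theta)\le\alpha)\le\alpha$. Under $H_0$, the supremum in (2) is at least $\mathsf p(\theta)$.

**Theorem 1(b).** For fixed $u$, the permutation moments within blocks show that the $\xi_s$ are independent with

$$E\xi_s=0,\qquad \operatorname{Cov}\xi_s=(N_s/N)\hat\sigma_s^2M_s. \tag{9}$$

Hence $W$ has mean zero and variance one when all $\hat\sigma_s>0$. Also $ER^2\le C/N$, so $P(W^*=\infty)\le C/\sqrt N$ for every $u$. It follows that $\mathsf p(\vartheta)\le C/\sqrt N$ whenever the observed value $R^2(\mathbf k,u(\vartheta))$ exceeds $N^{-1/2}$.

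Let $\Theta$ be the set of remaining $\vartheta$ with $\vartheta_K\le0$. We have

$$\xi_s(\mathbf k,u(\vartheta))=\xi_s(\mathbf k,u)+\sqrt N\,(N_s/N)M_s(\theta-\vartheta). \tag{10}$$

Regress $u(\vartheta)$ on blocks and treatments. The residual sum of squares does not depend on $\vartheta$ and is at most $\sum_j\mathring u_j^2=O_P(N)$. On $\Theta$, the sum of squares $\xi^\top M^{-1}\xi$ explained by treatments is therefore $O_P(\sqrt N)$. Since $\xi(\mathbf k,u)=O_P(1)$, (10) gives $\sup_\Theta|\theta-\vartheta|=O_P(N^{-1/4})$.

Consequently the two conditions on $u$ in (b) hold for $u(\vartheta)$, uniformly on $\Theta$. Under re-randomisation, $W$ is then a sum of independent, uniformly small block contributions. By the Lindeberg theorem, its distribution function converges to $\Phi$ in probability, uniformly on $\Theta$. Likewise $W(\mathbf k,u)$ converges in law to $N(0,1)$.

Finally, (10) and $\theta_K-\vartheta_K\ge\theta_K$ give

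$$\inf_\Theta W(\mathbf k,u(\vartheta))\ge W(\mathbf k,u)+h/\sqrt v-o_P(1).$$

The supremum in (2) is thus at most $1-\Phi(W(\mathbf k,u)+h/\sqrt v)+o_P(1)$, which proves (b).

**Theorem 1(c).** Let $J=\sum_s(N_s/N)M_s/\sigma_s^2$ and $v_N=(J^{-1})_{KK}$. Let $y$ be $\theta_K/v_N$ times the last column of $J^{-1}$. Compare the alternative with the null point that has effects $\theta-y$ and trend $f_j+\pi_s^\top y$. The means differ by $(\mathbf x_j-\pi_s)^\top y$. For every allocation, the squared Mahalanobis distance is $Ny^\top Jy=N\theta_K^2/v_N$. The Neyman–Pearson lemma gives the bound. If $N^{-1}\sum_j\mathring f_j^2\to0$, the conditions of (b) hold with the same $\sigma_s$. ∎

**The comparison with the $t$-test.** The least squares estimator is $\theta_K+[M^{-1}\xi(\mathbf k,u)]_K/\sqrt N$, so its variance follows from (9). Its residual mean square tends to $\sigma^2+\tau^2$. This gives the power formula.

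In the alternating example, period 1 contributes $1/10$ of the variance when there is no trend, and period 2 contributes $9/10$. Also $\hat\sigma_2^2\to(1+12/11)\sigma^2$ and $\tau^2=2\sigma^2/3$. The ratio of true to estimated variance tends to $(0.1+0.9\cdot23/11)/(5/3)\approx1.189$, and $1-\Phi(1.96/\sqrt{1.189})\approx0.036$.

## B Bias of the logistic period model

**Proof of Proposition 2.** The five cell proportions converge to the $\bar p_{ks}$, and the estimate is a continuous function of them. Let $n_{ks}=\nu_s\pi_{ks}$. The score equations fit the cell of arm 2 exactly. They force the other limiting fitted values to be

$$\bar p_{01}+\frac x{n_{01}},\qquad \bar p_{11}-\frac x{n_{11}},\qquad \bar p_{02}-\frac x{n_{02}},\qquad \bar p_{12}+\frac x{n_{12}},$$

where $x$ equalises the fitted log odds ratios of arm 1 in the two periods. The first of these decreases in $x$ and the second increases, so $x$ has the sign of $\psi_1-\psi_2$. So does the limit of the estimate, which is $\operatorname{logit}\bar p_{02}-\operatorname{logit}(\bar p_{02}-x/n_{02})$.

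Let $\bar p_s(y)$ and $\mathrm{var}_s(y)$ be the mean and variance of $\Lambda(y+F)$ over period $s$. Differentiating $\operatorname{logit}\bar p_s(y)$ gives

$$\psi_s=\int_0^{\theta_1}\Big(1-\frac{\mathrm{var}_s(y)}{\bar p_s(y)(1-\bar p_s(y))}\Big)dy.$$

In the stated case, $\psi_1=\theta_1>\psi_2$. The standard error is $O_P(N^{-1/2})$, so the Wald statistic tends to $+\infty$. ∎

## C The optimal weights

Write $\|r\|^2=\int\sum_k\omega_kr_k^2$.

**Lemma 1.** *The minimum in (4) is attained by bounded $a$ and $\gamma$, and the residual $r$ is unique on the active arms. With $g=\sum_{k\ge1}\omega_kr_k(p_0-p_k)$, it satisfies*

$$\sum_{k\ge0}\omega_kr_k=0,\qquad \int\omega_kr_k=0\quad(0<k<K),\qquad d_c^2=h\int\omega_Kr_K-c\int g_+. \tag{11}$$

*Proof.* For fixed $b$, minimise over $(a,\gamma)$ at each $t$. The residual is a projection residual for a closed convex set, so it is unique. It has $\omega$-weighted mean zero and is therefore bounded by $h+2\max_k|b_k|+c$. By compactness and uniqueness, it depends continuously on $b$ and on the response rates in $(0,1)$.

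The resulting integral $\Psi(b)$ is convex. It is coercive because $|r_k-r_0|\ge|b_k|-c$ for $0<k<K$. So the minimum is attained, and strict convexity of $\|\cdot\|^2$ makes $r$ unique.

Varying $a$ and $b_k$ gives the first two identities. The derivative of the integrand in $\gamma$ is $2\sum_k\omega_kr_kp_k=-2g$, so $\gamma g=cg_+$. Substituting (4) for one factor $r_k$ in $\|r\|^2$ gives the third identity. ∎

Put $w_k^*=\omega_kr_k/H(p_k,p_0)$. We identify arrays indexed by strata with step functions on $(0,1)$.

**Lemma 2.** *Under a regular local alternative, $w_k\to w_k^*$ in $L^2(0,1)$ in probability, and $\langle|D_k-D(\tilde p_k,\tilde p_0)|\rangle=O_P(\eta)$.*

*Proof.* Take the levels $\mu_i$ bounded and put $p_{ki}=\Lambda(\theta_k+\mu_i)$. These converge in measure to $p_k$. Let $e_i$ count the exceptional patients in stratum $i$. Pilot rates are averages over independent blocks, so

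$$E|\tilde p_{ki}-p_{ki}|\le C(m^{-1/4}+\delta+e_i/\sqrt m).$$

The same bound holds for $\hat p_{ki}$. Its average over strata is $O(\eta)$, which proves the second assertion.

Along a further subsequence of any subsequence, $\tilde p\to p$ in measure almost surely. By the continuity and boundedness shown in Lemma 1, the pilot version of $\Psi$ converges pointwise to $\Psi$. By convexity it converges locally uniformly. Its minimisers are therefore bounded and cluster at minimisers of $\Psi$, all of which give the same $r$. Hence $\tilde r\to r$ in measure and $\sup|\tilde r|=O_P(1)$.

Before clipping, the weights equal $\pi_k\tilde r_kD(\tilde p_k,\tilde p_0)/\{\tilde p_0(1-\tilde p_0)\}$. The trend is bounded, so by Chebyshev's inequality there is an $\epsilon>0$ such that $\tilde p_0(1-\tilde p_0)\ge\epsilon$ outside a fraction $O_P(m^{-1/2})$ of the strata. After clipping, the excluded strata contribute $O_P(A^2\eta^2)=o_P(1)$ to the squared norm. Bounded convergence applies on the others.

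For $k<K$, we have $H(p_k,p_0)=\lambda_k(1-\lambda_k)D(p_k,p_0)$ with $\lambda_k=\Lambda(\theta_k)$. So the constant subtracted in (6) converges to a multiple of $\int\omega_kr_k=0$. ∎

## D Level and power of the stratified test

We use the following result [20, Theorem 1.1]. If $X_i$ are independent and centred with total variance one, the $L^1$ distance between the distribution function of $\sum X_i$ and $\Phi$ is at most $\sum E|X_i|^3$.

**Lemma 3.** *Let $X_i$ be independent with $|X_i|\le L$. Put $s^2=\sum\operatorname{Var}X_i$, $\bar s^2=\sum EX_i^2$ and $\hat s^2=\sum X_i^2$. Then $E|\hat s-\bar s|\le L$. On an extended probability space, there is a standard normal $Z$ with $E|\sum(X_i-EX_i)-sZ|\le2L$.*

*Proof.* We have $E(\hat s-\bar s)^2\le\operatorname{Var}(\hat s^2)/\bar s^2\le L^2$. The second assertion follows from the cited result by quantile coupling. The cases $\bar s=0$ and $s=0$ are trivial. ∎

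**Lemma 4.** *Let $f\in\mathcal F(\delta,e)$ and let $\theta$ be arbitrary. Put $\lambda_k=\Lambda(\theta_k)$ and $p_{ki}=\Lambda(\theta_k+\mu_i)$, and let $e_i$ count the exceptional patients in stratum $i$. For active arms,*

$$E|\hat p_{ki}-p_{ki}|\le C(m^{-1/2}+\delta+e_i/m),\qquad \operatorname{Var}U_{ki}(\lambda)\le C/m,$$

$$\big|EU_{ki}(\lambda)-\tau_i^2G(p_{ki},p_{0i})\big|\le C(\delta^3+\delta^2/m+e_i/m),$$

*where $\tau_i^2\in[0,\delta^2]$ does not depend on $k$.*

*Proof.* The first two bounds hold because the rates are averages over independent blocks and $U$ is Lipschitz in them.

For the third, replace the exceptional values of $f$ by $\mu_i$. This changes at most $e_i$ outcomes, and so changes $U_{ki}$ by $O(e_i/m)$. Let $\bar f$ and $\tau_i^2\le\delta^2$ be the mean and variance of the modified trend over the main part.

Choose a patient $j_1$ uniformly from arm $k$ and a patient $j_0$ uniformly from the controls in the main part. Then $EU_{ki}=E\phi(f_{j_1},f_{j_0})$, where

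$$\phi(x,y)=(1-\lambda_k)\Lambda(\theta_k+x)\{1-\Lambda(y)\}-\lambda_k\Lambda(y)\{1-\Lambda(\theta_k+x)\}.$$

The derivatives of $\phi$ up to order three are bounded uniformly in $\theta_k$, and $\phi(x,x)=0$. Write $p=\Lambda(\theta_k+x)$ and $p'=\Lambda(x)$. Since $H=(1-\lambda_k)p(1-p')=\lambda_kp'(1-p)$, on the diagonal we have

$$\phi_{xx}=H(1-2p),\qquad \phi_{yy}=-H(1-2p'),\qquad \tfrac12(\phi_{xx}+\phi_{yy})=G(p,p').$$

Each of $j_1$ and $j_0$ is uniform on the main part. They fall in the same block with probability $O(1/m)$, so their joint law is within $O(1/m)$ of independence in total variation.

Expand $\phi$ around $(\bar f,\bar f)$. The linear terms have mean zero, the mixed term has mean $O(\delta^2/m)$, and the remainder is $O(\delta^3)$. Replacing $\bar f$ by $\mu_i$ in $G$ costs a further $O(\delta^3)$. ∎

**Proof of Theorem 3(b): level.** We may assume $\eta\le1$. Condition on the pilot, which fixes the weights and is independent of the main parts. Let $\lambda$ be the true value, so that $\lambda_K\le1/2$.

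By Lemma 4, $\sqrt N\langle U_k(\lambda)\rangle$ has mean and variance bounded by $C$. Hence $P(\lambda\notin\mathcal C)\le C/A^2$.

Put $X_i=\sqrt NV_i(\lambda)/B$. Then $|X_i|\le CAm/\sqrt N\le CA\eta$, and

$$\sum X_i=\sqrt N\langle V(\lambda)\rangle,\qquad \sum X_i^2=\langle mV(\lambda)^2\rangle.$$

By Lemma 4,

$$\sum EX_i\le\sqrt N\delta^2\,\frac1B\sum_i\Big(\sum_kw_{ki}G(p_{ki},p_{0i})\Big)_++CA\eta.$$

Since $G$ is Lipschitz, the first term on the right differs from the bias correction in $T$ by at most $CA\eta$ in expected absolute value. We also have $\bar s\ge s$ and $0<z\le z_{\alpha/2}$. Lemma 3 therefore gives

$$T(\lambda)\le s(Z-z)+\mathcal R,\qquad E|\mathcal R|\le CA\eta.$$

By Markov's inequality, the rejection probability is at most

$$1-\Phi(z)+CA\sqrt\eta+C/A^2\le1-\Phi(z)+C_0\eta^{1/4}=\alpha.$$

The inequality fixes $C_0$. No constant depends on $\theta$, on the trend or on the pilot.

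**Proof of Theorem 3(b): power.** Let $\lambda^N$ be the true value, and define $X_i$ at $\lambda^N$. Moments below are conditional on the pilot.

*Step 1: the statistic at $\lambda^N$.* Apply Lemma 4 with $\delta'$ in place of $\delta$. Since $\langle|w_k|\rangle=O_P(1)$ by Lemma 2,

$$\sum EX_i=O_P(\sqrt N\delta'^2+Ae/\sqrt N)=o_P(1),$$

$$\sum(EX_i)^2\le CA^2(m\delta^4+em/N)=o(1).$$

The covariance matrix of the response counts in a block is Lipschitz in the trend values of that block. It is diagonal and binomial when those values are equal. Hence $m\operatorname{Cov}(\hat p_{ki},\hat p_{li})$ is bounded and converges in measure to $I(k=l)p_k(1-p_k)/\pi_k$.

The function $U$ is bilinear in the two rates, whose fourth central moments are $O(m^{-2})$. Write $H_k=H(p_k,p_0)$. At the limiting rates, the partial derivatives of $U$ are $H_k/\{p_k(1-p_k)\}$ and $-H_k/\{p_0(1-p_0)\}$. So, boundedly and in measure,

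$$m\operatorname{Cov}(U_{ki},U_{li})\to H_kH_l\{I(k=l)/\omega_k+1/\omega_0\}.$$

By Lemma 2 and (11), in probability,

$$s^2\to\int\Big\{\sum_{k\ge1}\omega_kr_k^2+\frac1{\omega_0}\Big(\sum_{k\ge1}\omega_kr_k\Big)^2\Big\}=d_c^2.$$

Lemma 3 now gives $\sqrt N\langle V(\lambda^N)\rangle=d_cZ+o_P(1)$ and $\langle mV(\lambda^N)^2\rangle^{1/2}\to d_c$. The bias correction tends to $c\int g_+$, because $\sum_kw_k^*G(p_k,p_0)=g$.

*Step 2: uniformity over $\mathcal C$.* We have $\sqrt N\langle U_k(\lambda^N)\rangle=O_P(1)$, and $\langle D_k\rangle$ has a positive limit. Hence $\sqrt N|\lambda-\lambda^N|=O_P(A)$ uniformly on $\mathcal C$. Replacing $\lambda^N$ by $\lambda$ changes $\langle mV^2\rangle^{1/2}$ by $O_P(A^2\sqrt{m/N})=o_P(1)$. Moreover,

$$\sqrt N\langle V(\lambda)\rangle=\sqrt N\langle V(\lambda^N)\rangle+\sum_k\sqrt N(\lambda_k^N-\lambda_k)\langle w_kD_k\rangle.$$

For $k<K$, (6) and Lemma 2 give $\langle w_kD_k\rangle=O_P(A\eta)$. These terms therefore contribute $O_P(A^2\eta)=o_P(1)$.

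For $k=K$, we have $D=4H$ at equal rates, so $\langle w_KD_K\rangle\to4\int\omega_Kr_K$. This limit is positive by (11). Also $\sqrt N(\lambda_K^N-\lambda_K)\ge h/4-o(1)$ on $\mathcal C$.

Combining the two steps with (11),

$$\inf_{\mathcal C}T\ge d_cZ+h\int\omega_Kr_K-c\int g_+-z_\alpha d_c-o_P(1)=d_c(Z+d_c-z_\alpha)-o_P(1).$$

The power is thus at least $\Phi(d_c-z_\alpha)-o(1)$. Part (a), proved in Section E, gives the reverse inequality.

If $c=0$, the minimiser of (4) is proportional to $h$. The same calculation with the weights for $h=1$ then gives the bound at every $h$. ∎

**Proof of Corollary 4.** Take $m$ of order $\log N$. For the Hölder class, take $\delta=L(m/N)^\beta$ and $e=0$. For total variation at most $L$, take $\delta=N^{-1/3}$. At most $L/(2\delta)$ strata then have a range above $2\delta$, so we may take $e=mLN^{1/3}$. In both cases the class lies in $\mathcal F(\delta,e)$, we have $c=0$, and every local alternative in the class is regular. ∎

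## E Upper bounds on power

**Lemma 5.** *Fix a local alternative. Suppose there is a mixture of null distributions under which, given the allocation, the outcomes are independent and*

$$\operatorname{logit}P(Y_j=1\mid\mathbf k)=\theta_{k_j}+f_j-r_{k_jj}/\sqrt N.$$

*Suppose that the $r_{kj}$ are uniformly bounded and converge in measure to $r_k(t)$, with $\|r\|>0$. Then tests of level $\alpha+o(1)$, uniformly over the components of the mixture, have power at most $\Phi(\|r\|-z_\alpha)+o(1)$.*

*Proof.* Let $P_j=\Lambda(\theta_{k_j}+f_j)$. The log likelihood ratio of the alternative to the mixture is

$$N^{-1/2}\sum_jr_{k_jj}(Y_j-P_j)+\frac1{2N}\sum_jr_{k_jj}^2P_j(1-P_j)+O(N^{-1/2}).$$

Blocks are independent, so the second term tends to $\|r\|^2/2$ in probability. By the Lindeberg theorem given the allocation, the log likelihood ratio converges to $N(\|r\|^2/2,\|r\|^2)$ under the alternative and to $N(-\|r\|^2/2,\|r\|^2)$ under the mixture. The Neyman–Pearson lemma completes the proof. ∎

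**Proof of Theorem 3(a).** Take a minimiser $(b,a,\gamma)$ of (4), and multiply $\gamma$ by $1-\epsilon$. Let $a_j$ and $\gamma_j$ be the averages of $a$ and $\gamma$ over the stratum of patient $j$. They converge in measure to $a$ and $\gamma$. With independent uniform signs $\chi_j$, set

$$\theta_k'=\theta_k+\frac{b_k}{\sqrt N}\ \ (k<K),\qquad\theta_K'=0,\qquad f_j'=f_j+\frac{a_j-\gamma_j/2}{\sqrt N}+\frac{\chi_j\sqrt{\gamma_j}}{N^{1/4}}. \tag{12}$$

For large $N$, every such trend lies in $\mathcal F(\delta,e)$. If $c=0$, only the stratum levels change. If $c>0$, we have $\delta'+\sqrt{(1-\epsilon)c}\,N^{-1/4}\le\delta$.

Uniformly for bounded $x$,

$$\operatorname{logit}\frac{\Lambda(x+y)+\Lambda(x-y)}2=x+y^2\big(\tfrac12-\Lambda(x)\big)+O(y^4).$$

Averaging over the signs therefore gives the mixture required in Lemma 5, with $r$ as in (4). Letting $\epsilon\to0$ proves the claim. ∎

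**Proof of Theorem 5.** Put $\kappa=\pi_K/(\pi_0+\pi_K)$, and consider the residual

$$r_0=-\kappa h,\qquad r_K=(1-\kappa)h,\qquad r_k=0\quad(0<k<K). \tag{13}$$

Its norm is $d_{\rm con}$. In each case we realise it by a null mixture and apply Lemma 5.

*(a)* Let $y_1<\dots<y_n$ be the distinct values among $\theta_0,\dots,\theta_{K-1}$. For patient $j$, define a target vector whose $l$th coordinate is $\Lambda(y_l+f_j)$ if $y_l\ne0$, and $\Lambda(f_j+\kappa h/\sqrt N)$ if $y_l=0$. Here $\kappa$ takes its value in the period of patient $j$. For large $N$, all target vectors lie in a fixed compact subset of the open simplex $\{0<x_1<\dots<x_n<1\}$.

Choose $t_0<y_1<t_1<\dots<y_n<t_n$. As $\Gamma\to\infty$, the $n+1$ vectors $(\Lambda(\Gamma y_l-\Gamma t_q))_{l=1}^n$, $q=0,\dots,n$, converge to the vertices of that simplex. For some fixed $\Gamma$, their convex hull therefore contains all the targets.

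Put $\theta_k'=\Gamma\theta_k$ for $k<K$ and $\theta_K'=0$. Draw the $f_j'$ independently from $\{-\Gamma t_q\}$, with probabilities equal to the barycentric coordinates of the targets. Since $\theta_k\ne0$ for $0<k<K$, this mixture realises (13).

*(b) and (c)* For $0<k<K$, put $b_k=0$ if $\theta_k>0$ and $b_k=-h$ if $\theta_k<0$. Where such an arm $k$ is active, put

$$\gamma=\frac{b_k+\kappa h}{p_k-p_0}.$$

Elsewhere put $\gamma=0$. This is well defined because the design is simple, and it is bounded and non-negative. With $a=\kappa h+\gamma p_0$, the residual in (4) equals (13) on the active arms.

Now use the mixture (12), in which $f'-f=O(N^{-1/4})$ uniformly. In case (b), the trends $f'$ lie in $\mathcal F(\delta,e)$ for large $N$. In case (c), the perturbation raises the Hölder constant by $O(N^{\beta-1/4})\to0$, so they lie in $\mathcal H(\beta,L)$.

*Attainment.* Use the statistic $\sum_jY_j\{(1-\kappa)I(k_j=K)-\kappa I(k_j=0)\}$, and permute the labels $0$ and $K$ within blocks. The test is exact at $\theta_K=0$ for every trend. Lowering outcomes in arm $K$ can only raise its $p$-value, so a monotone coupling gives level $\alpha$ for $\theta_K<0$.

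Under a local alternative, the statistic divided by $\sqrt N$ has mean tending to $d_{\rm con}^2/h$. Its variance and its permutation variance both tend to $d_{\rm con}^2/h^2$. The Lindeberg theorem over blocks gives limiting power $\Phi(d_{\rm con}-z_\alpha)$. ∎

## F Derivation of formula (8)

By convexity, $a$ and $\gamma$ in (4) may be taken constant in each period. Eliminating $a_1$, $a_2$ and $b_1$ leaves two constraints on the five residuals:

$$r_{22}-r_{02}=h,\qquad (r_{11}-r_{01})-(r_{12}-r_{02})=-\zeta,$$

where $\zeta=\gamma_2(p_{12}-p_{02})-\gamma_1(p_{11}-p_{01})$. The minimum of $\sum r_{ks}^2/v_{ks}$ under these constraints is

$$\begin{pmatrix}h&-\zeta\end{pmatrix}\begin{pmatrix}v_{\rm con}&-v_{02}\\-v_{02}&v_+\end{pmatrix}^{-1}\begin{pmatrix}h\\-\zeta\end{pmatrix}=\frac{h^2}{v_{\rm con}}+\frac{(hv_{02}/v_{\rm con}-\zeta)^2}{v_+-v_{02}^2/v_{\rm con}}.$$

As $\gamma_1$ and $\gamma_2$ vary over $[0,c]$, $\zeta$ ranges over an interval that contains zero and has upper endpoint $c\Delta$. Minimising over that interval gives (8). ∎
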